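\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[The geometric Kawaguchi--Silverman conjecture]{The geometric Kawaguchi--Silverman conjecture for automorphisms of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a smooth complex projective threefold, and let $C$ be a curve with Zariski dense orbit. We prove that the degrees of the curves $f^n(C)$ grow at the rate of the first dynamical degree of $f$, unless $C$ is a fibre of an equivariant fibration over a surface. This is the Kawaguchi--Silverman conjecture for the points of $f$ over the function field of a curve, with its unavoidable exceptions. No hypothesis on the Kodaira dimension or on the dynamical degrees is needed.
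\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety, $H$ an ample divisor and $f\colon X\to X$ an automorphism. The dynamical degree $\lambda_i(f)$ is the spectral radius of $f^*$ on cycles of codimension $i$ modulo numerical equivalence. If the base field carries a theory of heights, then each point $P$ has an arithmetic degree
\[
\alpha_f(P)=\lim_{n\to\infty}\max\{1,h_H(f^n(P))\}^{1/n}\leq\lambda_1(f).
\]
Kawaguchi and Silverman \cite{KS} conjectured that over $\Qbar$ equality holds whenever the orbit of $P$ is Zariski dense. For surfaces this is a theorem of Kawaguchi.

\begin{thm}[\cite{Kaw}]
The conjecture holds for automorphisms of smooth projective surfaces over $\Qbar$.
\end{thm}

In higher dimension the conjecture is known for abelian varieties \cite{KS2,Sil} and for hyper-K\"ahler varieties \cite{LS}. The article \cite{LS} also treats some classes of threefolds by means of the minimal model program. Matsuzawa and Wang \cite{MW} settled the case $\lambda_1(f)>\lambda_2(f)$. In general one has the following restriction, due to Song, Xie and Yang.

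\begin{thm}[\cite{SXY}]\label{SXY}
Over $\Qbar$, if the orbit of $P$ is Zariski dense, then $\alpha_f(P)=\lambda_i(f)/\lambda_{i-1}(f)$ for some $1\leq i\leq\dim X$.
\end{thm}

For a threefold with $\lambda_1>1$, Theorem \ref{SXY} leaves two possibilities to be excluded:
\begin{enumerate}
\item[(A)] $\lambda_1=\lambda_2$ and the arithmetic degree is $1$;
\item[(B)] $\lambda_1<\lambda_2<\lambda_1^2$ and the arithmetic degree is $\lambda_2/\lambda_1$.
\end{enumerate}

This article concerns the geometric form of the conjecture. Here $(X,f)$ is defined over $\C$ and $P$ is a point over the function field of a curve, so that heights become degrees of curves. For an irreducible curve $C\subset X$ put
\[
\alpha(f,C)=\lim_{n\to\infty}\bigl(H\cdot f^n(C)\bigr)^{1/n}.
\]
We say that $C$ has \emph{dense orbit} if $\bigcup_{n\geq0}f^n(C)$ is Zariski dense in $X$. Arithmetic degrees over function fields were studied by Matsuzawa, Sano and Shibata \cite{MSS}. Saleh and Yap \cite{SY} have recently taken up the question of when the degrees of the iterates of a curve grow at the rate $\lambda_1(f)$. We answer it for all automorphisms of threefolds.

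\begin{thm}\label{main}
Let $f$ be an automorphism of a smooth complex projective threefold $X$, and let $C\subset X$ be an irreducible curve with dense orbit. Then exactly one of the following holds.
\begin{enumerate}
\item $\alpha(f,C)=\lambda_1(f)$.
\item $\lambda_1(f)=\lambda_2(f)>1$, and the degrees $H\cdot f^n(C)$ are bounded. There are a smooth projective surface $S$, an automorphism $g$ of $S$ with $\lambda_1(g)=\lambda_1(f)$, and a dominant rational map $\pi\colon X\dashrightarrow S$ with $\pi\circ f=g\circ\pi$, which is defined along $C$ and maps $C$ to a point.
\end{enumerate}
\end{thm}

The second case occurs already for $X=S\times\mathbb P^1$ and $C=\{s\}\times\mathbb P^1$, where $s$ has dense orbit under $g$. In terms of heights, the theorem says that the conjecture can fail only for points which become constant on a factor of $(X,f)$ (Corollary \ref{function_field}).

The proof excludes (B) and analyses (A) through two properties of the action of $f$ on divisor classes. In case (B), the number $\lambda_2^{-1}$ has a Galois conjugate of absolute value greater than $\lambda_2/\lambda_1$ (Proposition \ref{conjugate}). This is incompatible with the growth of $C$ under $f^{-1}$. In case (A), no root of unity carries a nontrivial Jordan block (Proposition \ref{semisimple}). This turns subexponential growth into boundedness.

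The use of the Hodge index theorem for nef eigenclasses goes back to Dinh and Sibony \cite{DS}. The work closest to Section \ref{cubic} is that of Lo Bianco \cite{LB}, who combined this method with the Galois action to restrict the absolute values of the eigenvalues of $f^*$ on a threefold. Jordan blocks for eigenvalues of maximal absolute value are bounded in \cite{HJ}; the eigenvalues in Proposition \ref{semisimple} are not of this kind.

We do not prove the conjecture over number fields, nor for nonconstant families of threefolds. Section \ref{further} records what the method gives over $\Qbar$ and in higher dimension.

\section{Preliminaries on curves and their classes}\label{prelim}

We work over $\C$. In this section $X$ is a smooth projective variety of dimension $d\geq2$, $f$ is an automorphism of $X$, and $H$ is ample. We write $N^1$ and $N_1$ for the real vector spaces of divisors and of $1$-cycles modulo numerical equivalence. They are dual to each other, and $f_*$ on $N_1$ is the transpose of $f^*$ on $N^1$. These maps are automorphisms of lattices, so their eigenvalues are algebraic units.

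A class $\beta\in N_1$ is \emph{movable} if $E\cdot\beta\geq0$ for every effective divisor $E$. Since the big cone is open, a nonzero movable class is positive on every big class.

\subsection{Results that we quote}

By Kleiman's criterion \cite[Theorem 1.4.29]{Laz}, the norm of an effective class in $N_1$ is comparable to its $H$-degree. By Siu's inequality \cite[Theorem 2.2.15]{Laz}, if $A,B\in N^1$ are nef and $A^d>d\,A^{d-1}B$, then $A-B$ is big. By \cite{Bir}, there is a nonzero nef class $D$ with $f^*D=\lambda_1(f)D$.

We also need the dynamical Mordell--Lang theorem for automorphisms, and the quotient of a variety by a family of curves.

\begin{thm}[{\cite[Theorem 1.3]{BGT}}]\label{DML}
Let $x\in X$ and let $Z\subset X$ be Zariski closed. If $\{n\geq0: f^n(x)\in Z\}$ is infinite, then it contains an infinite arithmetic progression.
\end{thm}

\begin{thm}[{\cite{Cam}, \cite[IV.4.16 and IV.3.13]{Kol}}]\label{quotient}
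Let $T$ be a closed subset of finite type of the Chow variety of $X$, whose members are connected $1$-cycles covering $X$. Call two points equivalent if they are joined by a chain of members of $T$. Then there are a dense open subset $X^0\subset X$ and a proper surjective morphism $X^0\to S^0$ whose fibres are equivalence classes. Every curve in a fibre is numerically equivalent to a rational linear combination of irreducible components of members of $T$.
\end{thm}

\subsection{An eigenclass attached to a curve}

Let $C\subset X$ be an irreducible curve. Let $m_C$ be the monic polynomial of least degree with $m_C(f_*)[C]=0$. It has rational coefficients and divides the characteristic polynomial of $f_*$. Hence it lies in $\Z[t]$ and has constant term $\pm1$.

Let $\alpha$ be the largest absolute value of a root of $m_C$. Let $s+1$ be the largest multiplicity of a root of absolute value $\alpha$. The Jordan decomposition and Kleiman's criterion give
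\begin{equation}\label{growth}
H\cdot f^n(C)\asymp\|f_*^n[C]\|\asymp n^s\alpha^n\qquad(n\to+\infty).
\end{equation}
Thus $\alpha(f,C)$ exists and equals $\alpha$, and $1\leq\alpha(f,C)\leq\lambda_1(f)$. In the same way, $\alpha(f^{-1},C)^{-1}$ is the smallest absolute value of a root of $m_C$. As the product of the roots is $\pm1$, we have
\begin{equation}\label{two_sided}
\alpha(f,C)>1\iff\alpha(f^{-1},C)>1.
\end{equation}
If $\alpha(f,C)=1$, then all roots of $m_C$ are roots of unity, by Kronecker's theorem.

\begin{lem}\label{generic}
Suppose that $C$ has dense orbit under $f$. Then it has dense orbit under $f^{-1}$. Moreover, a proper closed subset $Z\subset X$ contains $f^n(C)$ for only finitely many $n\geq0$.
\end{lem}

\begin{proof}
Let $Y$ be the closure of $\bigcup_{n\geq0}f^{-n}(C)$. The chain $Y\supset f^{-1}(Y)\supset f^{-2}(Y)\supset\cdots$ is stationary, so $f(Y)=Y$. Hence $Y$ contains the forward orbit of $C$, and $Y=X$.

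Since $\C$ is uncountable, there is a point $c\in C$ such that, for every $n$, we have $f^n(c)\in Z$ only if $f^n(C)\subset Z$. Suppose that this happens infinitely often. By Theorem \ref{DML} there are $a\geq0$ and $b\geq1$ with $f^{a+bj}(C)\subset Z$ for all $j\geq0$. The orbit of $C$ then lies in the union of $Z,f(Z),\dots,f^{b-1}(Z)$ and finitely many curves, which contradicts density.
\end{proof}

\begin{prop}\label{eigenclass}
Suppose that $C$ has dense orbit, and put $\alpha=\alpha(f,C)$. Then there is a nonzero movable class $\beta$ with $f_*\beta=\alpha\beta$, and $\alpha$ is a root of $m_C$.
\end{prop}

\begin{proof}
Let $\Lambda\subset N_1$ be the span of the classes $f_*^n[C]$. By (\ref{growth}), the sequence $n^{-s}\alpha^{-n}f_*^n[C]$ has a nonzero limit point $w\in\Lambda$. By the Jordan decomposition, $w$ is a sum of complex eigenvectors whose eigenvalues have absolute value $\alpha$. By Lemma \ref{generic}, an effective divisor has nonnegative degree on $f^n(C)$ for all large $n$. Hence $w$ is movable.

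The classes $w_j=\alpha^{-j}f_*^jw$ are movable, and their norms are bounded away from zero. Since $H$ is positive on the closed movable cone minus the origin, $H\cdot w_j$ is bounded below by a positive constant. The averages $\frac1J\sum_{j<J}w_j$ converge to the component $\beta$ of $w$ in the $\alpha$-eigenspace. Thus $\beta$ is movable and $H\cdot\beta>0$. Finally $\beta\in\Lambda$, and $m_C(f_*)$ vanishes on $\Lambda$, so $m_C(\alpha)=0$.
\end{proof}

\subsection{Curves with bounded orbit}

\begin{prop}\label{fibration}
Suppose that $\lambda_1(f)>1$, that $C$ has dense orbit, and that $f_*^N[C]=[C]$ for some $N\geq1$. Then there are a normal projective variety $S$ with $0<\dim S<d$, an automorphism $g$ of $S$, and a dominant rational map $\pi\colon X\dashrightarrow S$ with the following properties.
\begin{enumerate}
\item $\pi\circ f=g\circ\pi$.
\item $\pi$ is defined along $C$ and maps $C$ to a smooth point of $S$.
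\item $\pi$ restricts to a smooth proper morphism with connected fibres between dense open subsets.
\item If $D$ is nef and $f^*D=aD$ with $a>0$ and $a\neq1$, then $D$ has degree zero on every curve in a general fibre.
\end{enumerate}
\end{prop}

\begin{proof}
The curves $f^n(C)$, $n\in\Z$, have bounded degree. Let $T$ be the closure of this set in the Chow variety. Its members are connected, since they are limits of irreducible curves. They cover $X$, since their union is closed and dense. They are permuted by $f$.

Let $\pi\colon X^0\to S^0$ be given by Theorem \ref{quotient}. After shrinking $S^0$, we may assume that $S^0$ and $\pi$ are smooth. The fibres are then irreducible and of positive dimension.

Let $D$ be as in (4). The sequence $D\cdot f^n(C)=a^n(D\cdot C)$ is periodic, so it is zero. Hence $D$ has degree zero on all members of $T$. Being nef, it has degree zero on each of their components. Theorem \ref{quotient} now gives (4). There is a nonzero such $D$ with $a=\lambda_1(f)$, so $S^0$ is not a point.

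The fibres of $\pi$ define an injective morphism from $S^0$ to the Chow variety of $X$. Let $S$ be the normalization of the closure of its image. Shrinking $S^0$ again, we may regard it as an open subset of $S$. Since $f$ permutes the equivalence classes, it carries a general fibre to a fibre. The action of $f$ on cycles therefore induces an automorphism $g$ of $S$ satisfying (1).

By density, some $f^n(C)$ meets $X^0$. It then lies in a fibre of $X^0\to S^0$. The identity $\pi=g^{-n}\circ\pi\circ f^n$ gives (2).
\end{proof}

\section{The cubic form of a threefold}\label{cubic}

In this section $d=3$ and $\lambda_1=\lambda_1(f)>1$. By duality, $\lambda_2=\lambda_2(f)=\lambda_1(f^{-1})$. Put
\[
\mu_1=\lambda_1,\qquad\mu_2=\lambda_2/\lambda_1,\qquad\mu_3=1/\lambda_2,
\]
so that $\mu_1\mu_2\mu_3=1$. The eigenvalues of $f^*$ on $N^1$ have absolute values in $[\mu_3,\mu_1]$. Since $\det f^*=\pm1$, we have $\mu_3<1$. Choose nonzero nef classes $D_+$ and $D_-$ with
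\[
f^*D_+=\mu_1D_+,\qquad f^*D_-=\mu_3D_-.
\]

We extend the intersection product to $N^1\otimes\C$, and write $uv\equiv0$ if $uvw=0$ for all $w$. The product is $f^*$-invariant. So if $u,v,w$ are generalized eigenvectors with eigenvalues $a,b,c$, then
\begin{equation}\label{weights}
uvw=0\quad\text{unless}\quad abc=1.
\end{equation}
In particular $uv\equiv0$ unless $(ab)^{-1}$ is an eigenvalue.

\subsection{Consequences of the Hodge index theorem}

For $A\in N^1$ put $q_A(u,v)=Auv$. If $A$ is ample, then $q_A$ is nondegenerate and has exactly one positive eigenvalue. If $A$ is nef, then by continuity $q_A$ has at most one positive eigenvalue. If $A$ is an eigenvector of $f^*$, then the radical of $q_A$ is $f^*$-stable.

\begin{lem}\label{index}
Let $A$ and $e$ be nef classes with $Ae\not\equiv0$, and let $R$ be the radical of $q_A$. Let $u\in N^1\otimes\C$ satisfy $q_A(u,e)=0$. Then $q_A(u,\bar u)\leq0$. If equality holds, then $u\in(R\otimes\C)+\C e$.
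\end{lem}

\begin{proof}
On $N^1/R$ the form $q_A$ is nondegenerate, with at most one positive eigenvalue. The image of $e$ is nonzero and $q_A(e,e)\geq0$, so there is exactly one. For a form of this signature, $e^\perp$ is negative semidefinite, and its isotropic vectors are multiples of $e$. Apply this to the real and imaginary parts of $u$.
\end{proof}

The classes $D_+$ and $D_-$ are not proportional, and $HD_-^2\geq0$. Lemma \ref{index}, with $A=H$ and $e=D_+$, therefore gives
\begin{equation}\label{nonzero}
HD_+D_->0.
\end{equation}

The next statement is the analogue of Theorem \ref{SXY} in our setting.

\begin{lem}\label{multiplier}
If $C$ has dense orbit, then both $\alpha(f,C)$ and $\alpha(f^{-1},C)^{-1}$ are roots of $m_C$, and both belong to $\{\mu_1,\mu_2,\mu_3\}$.
\end{lem}

\begin{proof}
By (\ref{weights}) and (\ref{nonzero}), there is a real class $u$ in the generalized $\mu_2$-eigenspace with $uD_+D_->0$. Since $\mu_1\neq\mu_3$, (\ref{weights}) also gives $uD_+^2=uD_-^2=0$. Write $u=A-B$ with $A$ and $B$ ample, and put $D=D_++D_-$. Then
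\[
(A+tD)^3-3(A+tD)^2B=t^3D^3+6t^2\,uD_+D_-+O(t),
\]
which is positive for large $t$. So $u+tD$ is big for large $t$, by Siu's inequality.

Let $\beta$ be the class given by Proposition \ref{eigenclass}. If $\alpha(f,C)$ were not one of the $\mu_i$, then $\beta$ would vanish on $D_+$, $u$ and $D_-$, hence on a big class. This is impossible. The assertions on $\alpha(f^{-1},C)$ follow by applying the same argument to $f^{-1}$, which is allowed by Lemma \ref{generic}.
\end{proof}

\subsection{Galois conjugates of the smallest eigenvalue}

\begin{prop}\label{conjugate}
Suppose that $\mu_1>\mu_2>1$. Then $\mu_3$ has a Galois conjugate of absolute value greater than $\mu_2$.
\end{prop}

\begin{proof}
Since $\mu_1>\mu_2>\mu_3$, we have $\mu_1^{-2}<\mu_3$ and $\mu_3^{-2}>\mu_1$. So neither $\mu_1^{-2}$ nor $\mu_3^{-2}$ is an eigenvalue. Hence $uv\equiv0$ whenever $u$ and $v$ are both eigenvectors for $\mu_1$, or both eigenvectors for $\mu_3$. The form $q_H$ has no totally isotropic real plane, so these two eigenspaces are the lines spanned by $D_+$ and $D_-$.

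Let $\Sigma_1$ and $\Sigma_3$ be the sets of conjugates of $\mu_1$ and $\mu_3$, and put $\Sigma=\Sigma_1\cup\Sigma_3$. The group $\Aut(\C)$ acts on $N^1\otimes\C$ through the rational structure, compatibly with $f^*$ and with the intersection product. So for each $\nu\in\Sigma$ the $\nu$-eigenspace is a line $\C E_\nu$, and $E_\nu^2\equiv0$.

Call $\nu,\nu'\in\Sigma$ \emph{adjacent} if $E_\nu E_{\nu'}\not\equiv0$. This relation is symmetric and is preserved by $\Aut(\C)$. It has the following two properties.

\begin{enumerate}
\item[(a)] Two distinct real elements of $\Sigma$ are adjacent. A nonreal element $\nu$ is adjacent to $\bar\nu$.
\item[(b)] If $\nu\in\Sigma$ is adjacent to $\mu_3$, then $\nu=\mu_2$ or $|\nu|>\mu_2$.
\end{enumerate}

If (a) failed, the two eigenvectors would span the complexification of a real plane that is totally isotropic for $q_H$.

To prove (b), consider $q_{D_-}$ and its radical $R$. If $D_-D_+E_\nu\neq0$, then $\nu=\mu_2$ by (\ref{weights}). If $D_-E_\nu\overline{E_\nu}\neq0$, then $|\nu|^2=\mu_1\mu_2>\mu_2^2$. Suppose that both numbers vanish. Lemma \ref{index}, with $A=D_-$ and $e=D_+$, shows that $E_\nu$ is a multiple of $D_+$ modulo $R\otimes\C$. This multiple is nonzero, because $\nu$ is adjacent to $\mu_3$. As $R$ is $f^*$-stable, it follows that $\nu=\mu_1>\mu_2$. This proves (b).

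Now suppose that $|\nu|\leq\mu_2$ for all $\nu\in\Sigma_3$. The unit $\mu_3$ is irrational, so $\Sigma_3$ has at least two elements. By (a), it contains an adjacent pair. Since $\Aut(\C)$ is transitive on $\Sigma_3$, some element of $\Sigma_3$ is adjacent to $\mu_3$. By (b), the only possibility is $\mu_2$. Thus $\mu_2\in\Sigma_3$, and by transitivity every element of $\Sigma_3$ is adjacent to exactly one element of $\Sigma_3$.

Let $\sigma\in\Aut(\C)$. Then $\sigma(\mu_2)$ and $\sigma(\mu_3)$ are adjacent. If one of them is not real, then (a) and this uniqueness show that the other is its complex conjugate. In every case their product is real, and hence so is $\sigma(\mu_1)$. Thus $\Sigma_1\subset\R$.

As $\mu_1>1$ is a unit, there is $\nu\in\Sigma_1$ with $|\nu|<1$. By (b), $\nu$ is not adjacent to $\mu_3$. By (a), $\nu=\mu_3$. But then $\mu_1\in\Sigma_3$, while $\mu_1>\mu_2$. This is a contradiction.
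\end{proof}

\subsection{Jordan blocks at roots of unity}

\begin{prop}\label{semisimple}
Suppose that $\mu_2=1$. Then no root of unity is a multiple root of the minimal polynomial of $f^*$ on $N^1$.
\end{prop}

\begin{proof}
Passing to an iterate does not change the sizes of the Jordan blocks. So we may assume that $1$ is the only root of unity among the eigenvalues. Let $U_1\subset N^1$ be its generalized eigenspace, and put $U=(f^*-1)U_1$. We must show that $U=0$. We first claim that
\begin{equation}\label{negative}
Au^2<0\qquad\text{for every ample class $A$ and every nonzero $u\in U$.}
\end{equation}

Let $u\in U$. Since $\mu_1\mu_3=1$, the linear form $v\mapsto D_+D_-v$ is $f^*$-invariant. Hence $D_+D_-u=0$. Also $D_+u^2=0$ by (\ref{weights}). Let $R$ be the radical of $q_{D_+}$. Lemma \ref{index}, with $A=D_+$ and $e=D_-$, shows that the image of $u$ in $N^1/R$ is a multiple of $D_-$. This image is killed by a power of $f^*-1$, and $\mu_3\neq1$, so it is zero. Thus $D_+u\equiv0$. A nonzero $u\in U$ is not proportional to $D_+$. So Lemma \ref{index}, with $A$ ample and $e=D_+$, gives (\ref{negative}).

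Suppose that $U\neq0$. Since the ample cone is open, there is an ample class $A$ whose component $h$ in $U_1$ is not fixed by $f^*$. Put $h_n=(f^n)^*h$. This is a polynomial in $n$, say
\[
h_n=n^sw+O(n^{s-1}),\qquad s\geq1,\quad 0\neq w\in U,\quad f^*w=w.
\]
For $u\in U$, (\ref{weights}) and (\ref{negative}) give $h_nu^2=((f^n)^*A)\,u^2\leq0$. Dividing by $n^s$ and letting $n\to\infty$, we obtain
\begin{equation}\label{limit}
wu^2\leq0\qquad\text{for all }u\in U.
\end{equation}

Apply (\ref{limit}) to $u=h_n-h\in U$. Since $w$ is invariant, $wh_n^2=wh^2$. Therefore
\[
0\geq w(h_n-h)^2=2wh^2-2whh_n=-2(hw^2)\,n^s+O(n^{s-1}).
\]
But $hw^2=Aw^2<0$ by (\ref{weights}) and (\ref{negative}). So the right hand side tends to $+\infty$, a contradiction.
\end{proof}

\section{Degree growth of curves}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The two cases exclude each other, because in the second $\alpha(f,C)=1<\lambda_1(f)$. Put $\alpha=\alpha(f,C)$, and suppose that $\alpha<\lambda_1(f)$. Then $\lambda_1(f)>1$, so Section \ref{cubic} applies. Since $\mu_3<1\leq\alpha<\mu_1$, Lemma \ref{multiplier} gives $\alpha=\mu_2$.

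Suppose first that $\alpha>1$. Then $\alpha(f^{-1},C)>1$ by (\ref{two_sided}). Among the $\mu_i$, only $\mu_3$ is less than $1$. So by Lemma \ref{multiplier}, $\mu_3$ is a root of $m_C$. As $m_C\in\Z[t]$, all conjugates of $\mu_3$ are roots of $m_C$. By Proposition \ref{conjugate}, one of them has absolute value greater than $\mu_2=\alpha$. This is impossible, since $\alpha$ is the largest absolute value of a root.

Hence $\alpha=\mu_2=1$, and $\lambda_1(f)=\lambda_2(f)$. The roots of $m_C$ are roots of unity. They are simple by Proposition \ref{semisimple}, because $m_C$ divides the minimal polynomial of $f^*$. Thus $f_*^N[C]=[C]$ for some $N\geq1$, and the degrees are bounded.

Let $\pi\colon X\dashrightarrow S$ and $g$ be given by Proposition \ref{fibration}. Suppose that $S$ is a curve, and let $F$ be the class of a general fibre. Distinct general fibres are disjoint, so $HF^2=0$. Part (4) of the proposition gives $HFD_+=HFD_-=0$. By Lemma \ref{index}, the nonzero class $F$ is then proportional to both $D_+$ and $D_-$, which is absurd. So $S$ is a surface.

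Replace $S$ by its minimal resolution. The automorphism $g$ lifts, and nothing changes near the smooth point $\pi(C)$. The general fibres of $\pi$ are curves, which $f$ maps isomorphically onto one another. So the relative dynamical degrees of $f$ equal $1$, and the product formula of \cite{DN} gives $\lambda_1(f)=\max\{\lambda_1(g),1\}=\lambda_1(g)$.
\end{proof}

Let $K$ be the function field of a smooth complex projective curve $B$. A point $P\in X(K)$ is a morphism $P\colon B\to X$, and its height is $h_H(P)=\deg P^*H$.

\begin{cor}\label{function_field}
Let $f$ be an automorphism of a smooth complex projective threefold $X$. Let $P\in X(K)$ have Zariski dense orbit in $X_K$. Then $\alpha_f(P)=\lambda_1(f)$, unless there are a complex projective variety $S$ of positive dimension, an automorphism $g$ of $S$, and a dominant rational map $\pi\colon X\dashrightarrow S$ with $\pi\circ f=g\circ\pi$ and $\pi(P)\in S(\C)$.
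\end{cor}

\begin{proof}
If $P$ is constant, take for $\pi$ the identity. Otherwise $C=P(B)$ is a curve with dense orbit, and $h_H(f^n(P))=\deg(B/C)\,(H\cdot f^n(C))$. Apply Theorem \ref{main}.
\end{proof}

In particular, if $f$ preserves no rational fibration over a surface, then every nonconstant point with dense orbit has arithmetic degree $\lambda_1(f)$.

\section{Number fields and higher dimensions}\label{further}

\subsection{Algebraic points on a curve}

Theorem \ref{main} restricts the algebraic points at which the arithmetic degree can drop. The proof uses the canonical heights for Jordan blocks of \cite{KS2}.

\begin{cor}
Suppose that $X$, $f$ and $C$ are defined over $\Qbar$ and are as in case (1) of Theorem \ref{main}. Then the points $x\in C(\Qbar)$ with $\alpha_f(x)<\lambda_1(f)$ have bounded height. In particular, there are only finitely many such points of any given degree over $\Q$.
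\end{cor}

\begin{proof}
We may assume that $\lambda=\lambda_1(f)>1$. By Proposition \ref{eigenclass}, $\lambda$ is a root of $m_C$. So some class $u$ in the generalized $\lambda$-eigenspace of $N^1$ satisfies $u\cdot C>0$.

The action of $f^*$ on $\Pic(X_{\Qbar})\otimes\R$ is annihilated by a nonzero polynomial, since this holds on the N\'eron--Severi group and on the abelian variety $\Pic^0$. Hence $u$ lifts to an element $L$ of a finite dimensional $f^*$-stable subspace $W$ on which $\lambda$ is the only eigenvalue.

Weil heights give a map $h\colon X(\Qbar)\to W^\vee$ with $h\circ f=Mh+O(1)$, where $M$ is the transpose of $f^*|_W$. The limit $\hat h=\lim_nM^{-n}(h\circ f^n)$ exists, and satisfies $\hat h=h+O(1)$ and $\hat h\circ f=M\hat h$.

If $\hat h(x)\neq0$, then $\|h(f^n(x))\|^{1/n}\to\lambda$, so $\alpha_f(x)\geq\lambda$. On the set where $\hat h$ vanishes, $h_L$ is bounded. Since $L$ has positive degree on $C$, this set meets $C$ in a set of bounded height. The last assertion follows from Northcott's theorem.
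\end{proof}

\subsection{Higher dimensions}

Section \ref{prelim} applies in every dimension, and gives the following partial result.

\begin{prop}
Let $f$ be an automorphism of a smooth complex projective variety with $\lambda_1(f)>1$. Suppose that no root of unity is a multiple root of the minimal polynomial of $f^*$ on $N^1$. Let $C$ be an irreducible curve with dense orbit. Then either $\alpha(f,C)>1$, or $C$ is mapped to a point by an equivariant dominant rational map to a variety of positive dimension.
\end{prop}

\begin{proof}
If $\alpha(f,C)=1$, then the roots of $m_C$ are simple roots of unity. So $[C]$ is periodic, and Proposition \ref{fibration} applies.
\end{proof}

\begin{rmk}
Proposition \ref{semisimple} does not extend to dimension four. Let $g$ be an automorphism of a surface $S$ with $\lambda_1(g)>1$, let $s\in S$ have dense orbit, and let $E$ be an elliptic curve. On $S\times E\times E$ put $f(z,x,y)=(g(z),x,x+y)$. The curve $\{s\}\times E\times\{0\}$ has dense orbit, and its degrees grow quadratically. It is still contracted by an equivariant fibration, but its orbit is not bounded in the Chow variety. We do not know how to construct such a fibration in general.
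\end{rmk}

\end{document}
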